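\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\tvr}{\tilde\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
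\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\IO}{\int_\Omega}
\newcommand{\IIO}{\int_0^t\!\!\int_\Omega}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{On the anelastic limit for stratified compressible fluids\\ with ill--prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study dissipative measure--valued solutions of the complete Euler system in a bounded domain, with Mach and Froude numbers equal to $\ep\to0$. The data are ill--prepared, and the entropy fluctuates at the order $\ep^2$, which is the largest possible. We prove convergence to the anelastic Euler system with buoyancy for as long as an averaged acoustic equation has a Lipschitz solution. For a generic potential, this covers the whole life span of the anelastic flow. Resonant examples show that, in general, the interval of convergence cannot be extended. The results apply to the shallow water equations.
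\end{abstract}

\section{Introduction}

We consider the scaled Euler equations of a gas subject to a strong potential force,
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1{\ep^2}\nabla p=\frac1{\ep^2}\vr\nabla F,\label{i2}\\
\partial_t\Big(\frac12\vr|\vu|^2+\frac{c_v}{\ep^2}p\Big)+\Div\Big[\Big(\frac12\vr|\vu|^2+\frac{c_v+1}{\ep^2}p\Big)\vu\Big]=\frac1{\ep^2}\vr\nabla F\cdot\vu .\label{i3}
\end{gather}
The unknowns are the density $\vr$, the velocity $\vu$, and the pressure $p=\vr\vt$. The entropy is $s=c_v\log(p/\vr^\gamma)$, where $c_v>0$ and $\gamma=1+1/c_v$. The gas fills either a smooth bounded domain $\Omega\subset\mathbb R^N$ or the periodic slab $\Omega=(\mathbb R/2\mathbb Z)^{N-1}\times(0,1)$, with $N=2,3$ and $\vu\cdot\vn|_{\partial\Omega}=0$. The potential $F$ is smooth.

Fix a constant $\bar s$ and put $P(\vr)=e^{\bar s/c_v}\vr^\gamma$, $H=c_vP$. An isentropic static state is a density $\tvr>0$ on $\overline\Omega$ such that
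\begin{equation}\label{static}
h:=H'(\tvr)=F+\text{const}.
\end{equation}
The constant is determined by the total mass. We write
\[
\tilde p=P(\tvr),\qquad \tvt=\frac{\tilde p}{\tvr}=\frac h{c_v+1},\qquad c^2=P'(\tvr)=\frac h{c_v},\qquad w=\frac{\tvr}{c^2}=\frac1{H''(\tvr)}.
\]

\subsection{Well--prepared data}

Bruell and Feireisl \cite{BF} proved that dissipative measure--valued (DMV) solutions of (\ref{i1}--\ref{i3}) converge to the anelastic Euler flow under two restrictions. The data contain no acoustic waves, and they satisfy $|s-\bar s|\le\ep^{2+\alpha}$ pointwise for some $\alpha>0$. Their notion of solution also rules out entropy production.

If instead $s\approx\bar s+\ep^2\Sigma$, the expected limit is the system of Ogura and Phillips \cite{OP},
\begin{equation}\label{AE}
\begin{gathered}
\Div(\tvr\vU)=0,\qquad \vU\cdot\vn|_{\partial\Omega}=0,\\
\partial_t\vU+\vU\cdot\nabla\vU+\nabla\Pi=-\Sigma\nabla\tvt,\qquad \partial_t\Sigma+\vU\cdot\nabla\Sigma=0 .
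\end{gathered}
\end{equation}
Feireisl, Klein, Novotn\'y and Zatorska \cite{FKNZ} derived \eqref{AE}, again for well--prepared data, from a Navier--Stokes system in which the entropy is exactly transported.

\subsection{Ill--prepared data}

For DMV solutions, ill--prepared data were treated by Feireisl, Klingenberg and Markfelder \cite{FKM} and, with stratification, by Feireisl and Tang \cite{FT}. Both works concern barotropic flow and rely on the dispersion of sound, which is absent in a bounded domain. For strong solutions on a short time interval, see Secchi \cite{Sec} and Cheng \cite{Ch} (bounded domains, no stratification), Bresch and M\'etivier \cite{BM} (inviscid anelastic limits), and Ou and Wang \cite{OW} (the viscous isentropic anelastic limit in bounded domains).

The natural question is whether DMV solutions with ill--prepared data in a bounded domain converge to \eqref{AE} on the whole life span $[0,T_{\max})$ of the target flow. We answer it as follows, allowing entropy production and assuming only that $(s-\bar s)/\ep^2$ converges in $L^1$ initially.
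\begin{itemize}
\item Convergence always holds up to the life span $T^*$ of an averaged acoustic equation.
\item In every domain, $T^*=T_{\max}$ for a generic potential and all smooth compatible data. The same holds in the slab with $F=-x_N$ and rational $c_v\ge1$, for all but countably many values of the total mass.
\item In general the answer is negative. There are static states for which convergence fails immediately after $T^*<T_{\max}$.
\item If $F$ is not constant, no bound on $|s-\bar s|$ of order larger than $\ep^2$ is sufficient.
\end{itemize}

We filter the acoustic waves by the method of Schochet \cite{Sch} and Grenier \cite{Gre}; see also Gallagher \cite{Gal}. Masmoudi \cite{Mas} combined that method with a relative energy for the unstratified Navier--Stokes system on the torus. The use of generic non--resonance in low Mach number limits with variable coefficients goes back to M\'etivier and Schochet \cite{MS}. Burgers--type equations for resonant sound waves appear in Majda and Rosales \cite{MR}.

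Section \ref{P} introduces DMV solutions and the averaged equation. The results are stated in Section \ref{M} and proved in Sections \ref{PM}--\ref{O}. Section \ref{A} treats the shallow water equations.

\section{Preliminaries, solutions of the primitive system}\label{P}

\subsection{Dissipative measure--valued solutions}

Let $\{\mathcal V_{t,x}\}$ be a measurable family of probability measures on $\{[\vr,\vm,p]\,|\,\vr\ge0,\ \vm\in\mathbb R^N,\ p\ge0\}$ that do not charge the sets $\{\vr=0,\vm\ne0\}$ and $\{\vr>0,p=0\}$. We write $\av{\cdot}$ for integration against $\mathcal V_{t,x}$, and $\av{\cdot}_0$ for integration against the initial measure $\mathcal V_{0,x}$. On $\{\vr>0\}$ we put
\[
\vu=\frac{\vm}{\vr},\qquad \sigma=\frac{s-\bar s}{\ep^2}.
\]
Expressions containing a factor $\vr$ or $P(\vr)$ are set to zero on $\{\vr=0\}$.

The family is a \emph{DMV solution} on $(0,T)$ if the integrals below exist and the following relations hold for a.a.\ $t$.
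\begin{itemize}
\item For $\varphi\in C^1([0,T]\times\overline\Omega)$,
\begin{equation}\label{p1}
\Big[\IO\av{\vr}\varphi\Big]_0^t=\IIO\av{\vr(\partial_t\varphi+\vu\cdot\nabla\varphi)}.
\end{equation}
\item There is a matrix--valued measure $\mu_c$ such that, for $C^1$ fields $\bfphi$ tangent to $\partial\Omega$,
\begin{equation}\label{p2}
\Big[\IO\av{\vm}\cdot\bfphi\Big]_0^t=\IIO\av{\vm\cdot\partial_t\bfphi+\vr\vu\otimes\vu:\nabla\bfphi+\frac{p\Div\bfphi+\vr\nabla F\cdot\bfphi}{\ep^2}}+\int_0^t\!\!\int_{\overline\Omega}\nabla\bfphi:{\rm d}\mu_c .
\end{equation}
\item The energy defect is non--negative and controls $\mu_c$, with $C_0$ independent of $\ep$:
\begin{equation}\label{p3}
\DD(t):=-\Big[\IO\av{\frac12\vr|\vu|^2+\frac{c_vp-\vr F}{\ep^2}}\Big]_0^t\ge0,\qquad \int_0^t\!\!\int_{\overline\Omega}|{\rm d}\mu_c|\le C_0\int_0^t\DD .
\end{equation}
\item For $0\le\varphi\in C^1$ and $\chi$ concave, non--decreasing and bounded above,
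\begin{equation}\label{p4}
I(\chi,\varphi):=\Big[\IO\av{\vr\chi(\sigma)}\varphi\Big]_0^t-\IIO\av{\vr\chi(\sigma)(\partial_t\varphi+\vu\cdot\nabla\varphi)}\ge0 .
\end{equation}
\end{itemize}
This concept is due to B\v rezina and Feireisl \cite{BrF}. In \cite{BF}, \eqref{p4} is required for non--monotone $\chi$ as well, so our class contains the one used there.

\subsection{A minimum principle for the entropy}

Throughout, the initial measures satisfy, with $C_1$ independent of $\ep$,
\begin{equation}\label{H1}
\mathcal V_{0,x}\big\{|\vr-\tvr|+|p-\tilde p|\le C_1\ep\big\}=1\quad\text{for a.a. }x .
\end{equation}
For small $\ep$ this gives $|\sigma|\le C/\ep$ initially.

For $K>0$ let $\eta_K=\IO\av{\vr(\sigma+K)^-}_0$, where $a^-=\max\{-a,0\}$. Taking $\chi_K(\sigma)=-(\sigma+K)^-$ and $\varphi=1$ in \eqref{p4}, we get
\begin{equation}\label{min}
\IO\av{\vr(\sigma+K)^-}\le\eta_K,\qquad\text{and in particular}\qquad \sigma\ge-C/\ep\quad\mathcal V_{t,x}\text{-a.s. on }\{\vr>0\}.
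\end{equation}
We shall need the bounded function $\chi^*(\sigma)=-\exp(-\max\{\sigma,-K\})$. It is not concave, but $\chi^*+e^K\chi_K$ is admissible in \eqref{p4}. For $\varphi\ge0$, testing with $\|\varphi\|_\infty-\varphi$ gives $I(\chi_K,\varphi)\le\|\varphi\|_\infty I(\chi_K,1)\le\|\varphi\|_\infty\eta_K$. Hence
\begin{equation}\label{trunc}
I(\chi^*,\varphi)\ge-e^K\|\varphi\|_\infty\,\eta_K .
\end{equation}

\subsection{Acoustic waves and the averaged equation}

Let $\HH$ be the space of square integrable pairs $W=[q,\vv]$, with norm $\|W\|^2=\IO(wq^2+\tvr|\vv|^2)$ and scalar product $(\cdot,\cdot)$. The operator
\[
L[q,\vv]=[w^{-1}\Div(\tvr\vv),\nabla q],\qquad \vv\cdot\vn|_{\partial\Omega}=0,
\]
is skew--adjoint. Its kernel consists of the pairs with $q$ constant, $\Div(\tvr\vv)=0$ and $\vv\cdot\vn=0$. Smooth pairs are dense in the kernel.

Let $\mathbb P_a$ be the orthogonal projection onto $\HH_a=(\ker L)^\perp=\{[q,\nabla\phi]\,|\,\IO wq=0\}$. This space is spanned by the smooth eigenvectors $[\phi_j,\mp i\lambda_j^{-1}\nabla\phi_j]$, with eigenvalues $\pm i\lambda_j$, where
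\begin{equation}\label{eig}
-\Div(\tvr\nabla\phi_j)=\lambda_j^2w\phi_j,\qquad\partial_\vn\phi_j|_{\partial\Omega}=0,\qquad0<\lambda_1\le\lambda_2\le\dots
\end{equation}
On $\HH^k_a=\HH_a\cap D(L^k)$, elliptic regularity gives $\|V\|_{W^{k,2}}\lesssim\|L^kV\|$. We call the static state \emph{non--resonant} if
\begin{equation}\label{NR}
\lambda_i+\lambda_j\ne\lambda_k\quad\text{for all }i,j,k .
\end{equation}
Multiple eigenvalues are allowed, and no Diophantine condition is imposed.

The quadratic terms of the Euler system are described by
\begin{gather*}
G(W_1,W_2)=\frac12\Big[\vv_1\cdot\vv_2+\frac{\gamma-2}{c^2}q_1q_2,\ \frac{q_1\vv_2+q_2\vv_1}{c^2}\Big],\\
Q(W)=LG(W,W)+[0,\curl\vv\times\vv].
\end{gather*}
Planar fields are regarded as fields in $\mathbb R^3$. The form $\CC(W_1,W_2,W_3)=(G(W_1,W_2),W_3)$ is symmetric in its three arguments and contains no derivatives.

Let $[\vU,\Sigma]\in C^1([0,T_{\max})\times\overline\Omega)$ solve \eqref{AE}, let $\bar q\in\mathbb R$, and put $W_0(t)=[\bar q,\vU(t)]\in\ker L$. Denote by $\MM=\lim_{S\to\infty}\frac1{2S}\int_{-S}^S{\rm d}\tau$ the mean value in the fast time $\tau$. The \emph{averaged equation} is
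\begin{equation}\label{AV}
\partial_tV+\overline Q(t,V)=0,\quad V(0)=V_0,\qquad \overline Q(t,V)=\MM\big[e^{\tau L}\mathbb P_aQ(W_0(t)+e^{-\tau L}V)\big].
\end{equation}
We consider it for $V\in\HH_a^1$ with $|V|_*:=\sup_\tau\|e^{\tau L}V\|_{W^{1,\infty}}<\infty$. On bounded subsets of $W^{1,\infty}$, the map $Q$ is Lipschitz from $W^{1,2}$ to $L^2$. Therefore the expression under $\MM$ is almost periodic, and its mean exists. Moreover, $\overline Q$ is continuous in $t$, and
\begin{equation}\label{lip}
\|\overline Q(t,V)-\overline Q(t,V')\|\lesssim(1+|V|_*+|V'|_*)\,\|L(V-V')\|
\end{equation}
locally uniformly in $t$.

\begin{Definition}
A solution of \eqref{AV} is \emph{regular} on $[0,T]$ if $V\in C([0,T];\HH_a^1)\cap C^1([0,T];\HH_a)$ and $\sup_t|V(t)|_*<\infty$. We denote by $T^*$ the supremum of those $T<T_{\max}$ for which a regular solution exists, with $T^*=0$ if there is none.
\end{Definition}

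\begin{Lemma}\label{LAV}
Regular solutions are unique. If $V_0\in\HH_a^3$, then $T^*\ge\min\{T_{\max},c_0/\|L^3V_0\|\}$, where $c_0>0$ depends only on $\Omega$, $c_v$ and the static state. If in addition \eqref{NR} holds, then $T^*=T_{\max}$.
\end{Lemma}

\begin{proof}
Put $\overline\CC(V_1,V_2,V_3)=\MM\,\CC(e^{-\tau L}V_1,e^{-\tau L}V_2,e^{-\tau L}V_3)$. The derivative of a bounded function has zero mean, so on $\HH^1_a$
\begin{equation}\label{leib}
\overline\CC(LV_1,V_2,V_3)+\overline\CC(V_1,LV_2,V_3)+\overline\CC(V_1,V_2,LV_3)=0 .
\end{equation}
Write $W=[q,\vv]=e^{-\tau L}V$. Since $\curl\vv=0$ and $\MM[e^{\tau L}\mathbb P_a]=0$, we have for $V'\in\HH_a^1$
\begin{gather*}
(\overline Q(t,V),V')=-\overline\CC(V,V,LV')+(B(t)V,V'),\\
B(t)V=\MM\Big[e^{\tau L}\mathbb P_a\big(2LG(W_0,W)+[0,\curl\vU\times\vv]\big)\Big].
\end{gather*}
The operator $B(t):\HH_a^1\to\HH_a$ commutes with $e^{\tau L}$, so it preserves the eigenspaces of $L$. It is skew--symmetric, because
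\[
(BV,V)=-2\,\MM\,\CC(W_0,W,LW)=\MM\,\partial_\tau\CC(W_0,W,W)=0 .
\]
By \eqref{leib}, the difference $Z=V-V'$ of two regular solutions satisfies
\[
\frac{\rm d}{{\rm d}t}\|Z\|^2=2\overline\CC(V+V',Z,LZ)=-\overline\CC(L(V+V'),Z,Z)\lesssim\|Z\|^2 .
\]
This proves uniqueness.

For existence, project \eqref{AV} onto the eigenspaces with $\lambda_j\le n$. By \eqref{leib}, the Galerkin solutions satisfy
\[
\frac12\frac{\rm d}{{\rm d}t}\|L^3V\|^2=-\overline\CC(V,V,L^7V)=-\sum_{j=0}^4\binom4j\overline\CC(L^jV,L^{4-j}V,L^3V)=-7\,\overline\CC(LV,L^3V,L^3V).
\]
Since $W^{2,2}\subset L^\infty$, the right--hand side is at most $C\|L^3V\|^3$. Under \eqref{NR} it vanishes, because $\pm\lambda_i\pm\lambda_j\pm\lambda_k\neq0$ implies $\overline\CC=0$.

Thus, for $T$ below the asserted bound, the approximations are bounded in $L^\infty(0,T;\HH_a^3)$. Since $|V|_*\lesssim\|L^3V\|$, their time derivatives are bounded in $L^\infty(0,T;\HH_a)$. A subsequence converges in $C([0,T];\HH_a^1)$, and by \eqref{lip} the limit is a regular solution.
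\end{proof}

\section{Main results}\label{M}

As in \cite{BF}, a classical solution of the target system is taken as given.

\begin{Theorem}\label{T1}
Let $[q_0,\vu_0]=[\bar q,\vU_0]+V_0$ with $[\bar q,\vU_0]\in\ker L$ and $V_0\in\HH_a$. Let $[\vU,\Sigma]\in C^1([0,T_{\max})\times\overline\Omega)$ solve \eqref{AE} with data $[\vU_0,\Sigma_0]$. Let $0<T<T^*$, let $V$ be the regular solution of \eqref{AV}, and put
\[
[q^\ep,\vv^\ep](t)=[\bar q,\vU(t)]+e^{-tL/\ep}V(t).
\]
Let $\mathcal V^\ep$ be DMV solutions on $(0,T)$ whose initial measures satisfy \eqref{H1} and
\begin{equation}\label{H2}
\IO\av{\Big|\frac{\vr-\tvr}\ep-wq_0\Big|^2+|\vu-\vu_0|^2+\Big|\frac{s-\bar s}{\ep^2}-\Sigma_0\Big|}_0\to0\quad\text{as }\ep\to0 .
\end{equation}
Then $\DD^\ep\to0$ in $L^\infty(0,T)$, and
\begin{equation}\label{concl}
\esssup_{t\in(0,T)}\IO\av{\vr|\vu-\vv^\ep|^2+\Big|\frac{\vr-\tvr}\ep-wq^\ep\Big|+\Big|\frac{p-\tilde p}\ep-\tvr q^\ep\Big|+\vr\Big|\frac{s-\bar s}{\ep^2}-\Sigma\Big|}\to0 .
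\end{equation}
In particular, $\av{\vm}\to\tvr\vU$ in the sense of distributions.

If $V_0\in\HH_a^3$, then $T^*>0$. If moreover the static state is non--resonant, then $T^*=T_{\max}$, whatever the size of $V_0$.
\end{Theorem}

\begin{Remark}
The data of \cite{BF} satisfy \eqref{H1} and \eqref{H2} with $q_0=0$, $V_0=0$, $\Sigma_0=0$. Then $V=0$ and $T^*=T_{\max}$ for every static state, and \eqref{concl} gives $\mathcal V^\ep\to\delta_{[\tvr,\tvr\vU,\tilde p]}$. So the theorem of \cite{BF} is a special case.
\end{Remark}

\begin{Remark}
We have $V_0\in\HH_a^3$ whenever $[q_0,\vu_0]\in W^{3,2}$ satisfies the compatibility conditions $\vu_0\cdot\vn=\partial_\vn q_0=\partial_\vn(w^{-1}\Div(\tvr\vu_0))=0$ on $\partial\Omega$.
\end{Remark}

By \eqref{static}, static states are parameterized by the positive functions $h=F+\text{const}$.

\begin{Theorem}\label{T2}
{\rm(a)} For every $\Omega$ and $c_v$, the non--resonant $h$ form a dense $G_\delta$ subset of $C^\infty(\overline\Omega;(0,\infty))$.

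{\rm(b)} Let $\Omega$ be the slab, let $F=-x_N$, and let $c_v\ge1$ be rational. Then \eqref{NR} holds for all but countably many admissible values of the total mass.
\end{Theorem}

We turn to optimality. Let $\Omega$ be the slab, with $\zeta=x_N$ and $d=0$, or the shell $\{1<|x|<2\}$, with $\zeta=|x|$ and $d=N-1$. Consider static states such that
\begin{equation}\label{res}
\tvr=\tvr(\zeta),\qquad \zeta^d\,\tvr/c=\text{const}.
\end{equation}
Examples are the slab with constant $F$, the slab with $F=-x_N$ and $\gamma=3$, and the three--dimensional shell with $h=F=1/|x|$ and $\gamma=7/5$.

Take $\bar q=0$, $\vU_0=0$, $\Sigma_0=0$, so that the target flow is zero and $T_{\max}=\infty$. We say that \emph{convergence fails after $t_1$} for a datum $V_0$ if the following holds. For each $T>t_1$ there are DMV solutions satisfying \eqref{H1} and \eqref{H2}, with $s=\bar s$, $\DD=0$ and $\mu_c=0$, such that $\av\vm$ has a non--zero weak limit in $L^2((0,T)\times\Omega)$.

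\begin{Theorem}\label{T3}
Assume \eqref{res}.

{\rm(a)} There are a smooth $V_0\in\HH_a^3$ and a finite $t_1$ such that convergence fails after $t_1$.

{\rm(b)} If $\gamma=3$ or $F$ is constant, then for the same $V_0$ convergence fails after every $t_1>T^*$.

{\rm(c)} In the cases of {\rm(b)}, for each $\theta\in(0,1)$ there is $V_0\in\HH_a\cap C^\theta(\overline\Omega)$ for which convergence fails after every $t_1>0$.
\end{Theorem}

\begin{Theorem}\label{T4}
Let $\Omega$ be arbitrary, let $F$ be non--constant, and let $\delta_\ep/\ep^2\to\infty$. There are data with $\vr=\tvr$, $\vm=0$, $\|p-\tilde p\|_\infty=o(\ep)$ and $|s-\bar s|\le\delta_\ep$ such that, for every $T>0$, every family of DMV solutions satisfies $\esssup_{(0,T)}\IO\av{\vr|\vu|^2}\to\infty$.
\end{Theorem}

\begin{Remark}
The solutions in Theorem \ref{T3} belong to the class of \cite{BF}, but they are not Dirac masses. We make no claim about smaller classes, such as vanishing viscosity limits, after $T^*$. Failure exactly at $T^*$ is proved only in the cases of part (b).
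\end{Remark}

\section{Proof of the convergence result}\label{PM}

Let $[r,\vv,z]\in C^1([0,T]\times\overline\Omega)$ satisfy $\vv\cdot\vn|_{\partial\Omega}=0$ and
\begin{equation}\label{Lam}
\sup_t\Big(\ep^{-1}\|r-\tvr\|_{W^{1,\infty}}+\|\vv\|_{W^{1,\infty}}+\|z\|_{W^{1,\infty}}\Big)\le\Lambda .
\end{equation}
Put $\Theta=P(r)/r$ and $D_t=\partial_t+\vv\cdot\nabla$. Define the residual $g=[g_1,g_2,g_3]$ by
\[
g_1=\frac{\partial_tr+\Div(r\vv)}\ep,\qquad g_2=D_t\vv+\frac{\nabla(H'(r)-F)}{\ep^2}+z\nabla\Theta,\qquad g_3=D_tz .
\]
With $K=\Lambda+2$, let
\[
\beta=\frac{c_v}{\ep^2}(p-P(\vr)),\qquad b=1-\exp\big(z-\max\{\sigma,-K\}\big),\qquad Y=\Theta(z+b).
\]
The functions $b$ and $Y$ are bounded. Our relative energy is $\EE+\TT$, where
\[
\EE=\frac12\vr|\vu-\vv|^2+\frac{H(\vr|r)}{\ep^2},\qquad \TT=\beta-\vr Y,
\]
and $H(\vr|r)=H(\vr)-H(r)-H'(r)(\vr-r)$. The part $\EE$ is the usual barotropic relative energy. The part $\TT$ plays the role of the thermal part of the functional in \cite{BrF}, with the entropy renormalized on the scale $\ep^2$.

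\begin{Proposition}\label{stab}
Consider a DMV solution satisfying \eqref{H1}. Assume \eqref{Lam} and $\ep\|g\|_\infty\le1$, and let
\[
\omega=\ep+\int_0^T\!\!\IO|g|^2+\IO\av{\Big|\frac{\vr-r(0)}\ep\Big|^2+|\vu-\vv(0)|^2+|\sigma-z(0)|}_0 .
\]
Then, for $\ep\le\ep_0$ and a.a.\ $t\in(0,T)$,
\[
\DD+\IO\av\EE\le C\omega,\qquad \IO\av{\vr|\sigma-z|+\frac{|\vr-r|+|p-P(r)|}\ep}\le C(\omega+\sqrt\omega).
\]
Here $\ep_0$ and $C$ depend only on $\Omega$, $c_v$, the static state, $C_0$, $C_1$, $\Lambda$ and an upper bound for $T$.
\end{Proposition}

\subsection{Coerciveness and stability estimates}

In this subsection we prove Proposition \ref{stab}. Note that $\eta_K\lesssim\omega$, because $z\ge-K$.

\subsubsection{The relative energy inequality}

We use \eqref{p3}, then \eqref{p2} with $\bfphi=\vv$, then \eqref{p1} with $\varphi=\frac12|\vv|^2-\ep^{-2}(H'(r)-F)$, and finally the identity
\[
\IO\partial_tP(r)=\IO\big(rH''(r)D_tr+P(r)\Div\vv\big).
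\]
Since $p=P(\vr)+\ep^2\beta/c_v$ and $D_tr=\ep g_1-r\Div\vv$, the result is
\begin{align*}
\Big[\IO\av{\EE+\beta}\Big]_0^t+\DD(t)={}&\IIO\av{\vr(\vv-\vu)\cdot(g_2-z\nabla\Theta)-\vr(\vu-\vv)\otimes(\vu-\vv):\nabla\vv}\\
&+\IIO\av{\frac{r-\vr}\ep H''(r)g_1-\Big(\frac{H(\vr|r)}{\ep^2}+\beta\Big)\frac{\Div\vv}{c_v}}-\int_0^t\!\!\int_{\overline\Omega}\nabla\vv:{\rm d}\mu_c .
\end{align*}
Next, $Y=\Theta(z+1)+\Theta e^z\chi^*(\sigma)$. So \eqref{p1} and \eqref{trunc} give
\[
-\Big[\IO\av{\vr Y}\Big]_0^t\le\IIO\av{-\vr D_tY+\vr(\vv-\vu)\cdot\nabla Y}+C\eta_K ,
\]
where the derivatives are taken at fixed $\sigma$. As $\partial_z(z+b)=b$, they are
\[
D_tY=\frac Y{c_v}\Big(\frac{\ep g_1}r-\Div\vv\Big)+\Theta bg_3,\qquad\nabla Y=z\nabla\Theta+b(\nabla\Theta+\Theta\nabla z).
\]
We add the two relations. The terms with $z\nabla\Theta$ cancel, and the terms $\beta\Div\vv$ and $\vr Y\Div\vv$ combine into $\TT\Div\vv$. Thus
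\begin{multline}\label{REI}
\Big[\IO\av{\EE+\TT}\Big]_0^t+\DD(t)\lesssim\eta_K+\int_0^t\DD+\IIO\av{\EE+|\TT|+\vr b^2}\\
+\IIO\av{\ep^2\vr+\vr|g|^2+\frac{|\vr-r|}\ep|g|}.
\end{multline}

\subsubsection{Coerciveness of the relative energy}

Let $\vr^*=2\max\tvr$. For small $\ep$,
\begin{equation}\label{Hco}
H(\vr|r)\gtrsim|\vr-r|^2\quad\text{if }\vr\le\vr^*,\qquad H(\vr|r)\gtrsim1+\vr^\gamma\quad\text{if }\vr>\vr^* .
\end{equation}
Together with $\ep\|g\|_\infty\le1$, this bounds the last integrand of \eqref{REI} by $C(\ep^2+|g|^2+\EE)$.

Let $\sigma_K$ be the truncation of $\sigma$ to $[-K,K]$. We claim that
\[
\sigma_K-z-b\gtrsim b^2 .
\]
If $\sigma\le K$, this is the inequality $x-1+e^{-x}\gtrsim(1-e^{-x})^2$ for $x=\sigma_K-z\in[-2K,2K]$. If $\sigma>K$, then $\sigma_K-z-b\ge1\ge b^2$.

Since $e^x-1\ge x$, we also have $\beta\ge P(\vr)\sigma\ge P(\vr)\sigma_K-P(\vr)(\sigma+K)^-$. Hence
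\begin{equation}\label{Tco}
\TT+\mathcal N\gtrsim\vr b^2,\qquad\text{where }\ \mathcal N=K|P(\vr)-\vr\Theta|+P(\vr)(\sigma+K)^- .
\end{equation}
This also holds on $\{\vr=0\}$, where $\TT=\beta\ge0$. The function $P(\vr)-\vr\Theta$ vanishes at $\vr=r$. Using \eqref{Hco}, and the bound $\sigma\ge-C/\ep$ on $\{\vr>\vr^*\}$, we get
\[
\mathcal N\lesssim\ep(1+\EE)+\vr(\sigma+K)^- .
\]
By \eqref{Tco}, $|\TT|\le\TT+2\mathcal N$. For small $\ep$ the term $\ep\EE$ can be absorbed, and \eqref{min} yields
\begin{equation}\label{X}
X(t):=\DD+\IO\av{\EE+|\TT|+\vr b^2}\le C\Big(\DD+\IO\av{\EE+\TT}\Big)+C(\ep+\eta_K).
\end{equation}

\subsubsection{Uniform bounds}

On the support of the initial measure, \eqref{H1} gives $\beta=\vr\Theta\sigma(1+O(\ep))$. Also $|b|\lesssim|\sigma-z|$. So $|\TT|\lesssim\ep+|\sigma-z|$ there, and $\IO\av{\EE+|\TT|}_0\lesssim\omega$. Now \eqref{REI} and \eqref{X} give $X(t)\lesssim\omega+\int_0^tX$. Gronwall's lemma yields $X\lesssim\omega$, which is the first assertion.

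The second assertion follows from $X\lesssim\omega$, \eqref{min}, the Cauchy--Schwarz inequality, and the pointwise bounds
\[
\frac{|\vr-r|+|p-P(r)|}{\ep}\lesssim\sqrt\EE+\ep(1+\EE+|\TT|),\qquad \vr|\sigma-z|\lesssim\vr|b|+\vr(\sigma+K)^-+|\TT|+\EE .
\]
The first bound is a consequence of \eqref{Hco}. The second is clear if $\sigma\le K$.

If $\sigma>K$, then $b\ge\frac12$, so $0\le\beta\lesssim|\TT|+\vr b$, and it suffices to show $\vr\sigma\lesssim\beta+\EE$. For $\vr\ge\frac12\min\tvr$ this follows from $\beta\ge P(\vr)\sigma$. For smaller $\vr$,
\[
\ep^2\vr\sigma=c_v\vr\log\frac p{P(\vr)}\lesssim1+p\lesssim H(\vr|r)+\ep^2\beta .
\]
This proves Proposition \ref{stab}.

\subsection{The limit for $\ep\to0$}

Let $W=[q,\vv]$ and $z$ be bounded in $W^{1,\infty}(\Omega)$, and let $r=\tvr+\ep wq$. Since $H''(\tvr)w=1$ and $H'''(\tvr)w^2=(\gamma-2)/c^2$, Taylor's formula gives, uniformly,
\begin{equation}\label{expand}
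[g_1/w,g_2]=\partial_tW+\frac1\ep LW+Q(W)+[0,z\nabla\tvt]+O(\ep).
\end{equation}
Fix $\delta\in(0,1)$. We construct test functions whose residual is of size $\delta$, with $\Lambda$ \emph{independent of $\delta$}.

\subsubsection*{Step 1}

We reduce $V$ to finitely many modes without increasing $|V|_*$. For this we use the Bochner--Fej\'er kernels \cite{Bes}. These are trigonometric polynomials $\Phi_n(\tau)\ge0$ with $\MM\Phi_n=1$ and $\MM[\Phi_ne^{\pm i\lambda_j\tau}]\to1$ for every $j$.

The operators $J_n=\MM[\Phi_ne^{\tau L}]$ on $\HH_a$ are contractions of finite rank. They commute with $L$ and converge strongly to the identity. Being averages of the group, they satisfy $|J_nV|_*\le|V|_*$. Hence $V^n=J_nV$ converges to $V$ in $C([0,T];\HH_a^1)\cap C^1([0,T];\HH_a)$. By \eqref{lip} we may fix $n$ such that
\begin{equation}\label{Vn}
\|V^n-V\|+\|\partial_tV^n+\overline Q(t,V^n)\|\le\delta\quad\text{on }[0,T].
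\end{equation}

\subsubsection*{Step 2}

The function
\[
R(t,\tau)=\partial_tW_0+e^{-\tau L}\partial_tV^n+Q(W_0+e^{-\tau L}V^n)+[0,\Sigma\nabla\tvt]
\]
is a finite sum $\sum_\alpha e^{-i\alpha\tau}R_\alpha(t)$ with $R_\alpha\in C([0,T];\HH)$. Let $\mathbb P_\alpha$ be the projection onto $\ker(L-i\alpha)$. Then
\begin{equation}\label{reso}
\sum_\alpha\mathbb P_\alpha R_\alpha=\MM[e^{\tau L}R]=\partial_tV^n+\overline Q(t,V^n).
\end{equation}
For the component in $\HH_a$ this is the definition of $\overline Q$. The component in $\ker L$ is
\[
\mathbb P_0[0,\partial_t\vU+\curl\vU\times\vU+\Sigma\nabla\tvt],
\]
because $\mathbb P_0L=0$ and $\MM[e^{-\tau L}V^n]=0$. It vanishes by \eqref{AE}.

Choose an orthonormal basis of the complexification of $\HH$ consisting of smooth eigenvectors, $LE_j=i\alpha_jE_j$. Approximate each $R_\alpha-\mathbb P_\alpha R_\alpha$ in $C([0,T];\HH)$ by a finite sum $\sum_{\alpha_j\ne\alpha}a_{\alpha j}(t)E_j$ with smooth coefficients, so that the total error is at most $\delta$. Put
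\[
W_1(t,\tau)={\rm Re}\sum_{\alpha,j}\frac{i\,a_{\alpha j}(t)}{\alpha_j-\alpha}e^{-i\alpha\tau}E_j .
\]
By \eqref{Vn} and \eqref{reso}, $\|(\partial_\tau+L)W_1+R\|\le2\delta$.

Similarly, let $\vv^n$ be the velocity component of $e^{-\tau L}V^n$. Then $\vv^n\cdot\nabla\Sigma$ is a trigonometric polynomial in $\tau$ with continuous coefficients and no constant term. So there is a trigonometric polynomial $\Sigma_1$ with smooth coefficients such that $|\partial_\tau\Sigma_1+\vv^n\cdot\nabla\Sigma|\le\delta$.

\subsubsection*{Step 3}

With $\tau=t/\ep$, take
\[
[q,\vv]=W_0+e^{-\tau L}V^n+\ep W_1,\qquad r=\tvr+\ep wq,\qquad z=\Sigma+\ep\Sigma_1 .
\]
For $\ep\le\ep(\delta)$, condition \eqref{Lam} holds with $\Lambda$ determined by $W_0$, $\Sigma$ and $\sup_t|V|_*$ alone. By \eqref{expand} and Step 2,
\[
\sup_t\|g\|_{L^2}\le C\delta+C_\delta\ep,\qquad\|g\|_\infty\le C_\delta .
\]
Together with \eqref{H2} and \eqref{Vn}, this gives $\limsup_{\ep\to0}\omega\le C\delta^2$ in Proposition \ref{stab}.

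The difference $[q,\vv]-[q^\ep,\vv^\ep]$ is bounded, and its $L^2$ norm is at most $C\delta+C_\delta\ep$. Moreover, $P(r)=\tilde p+\ep\tvr q+O(\ep^2)$. So by Proposition \ref{stab}, the upper limits of $\|\DD^\ep\|_\infty$ and of the left--hand side of \eqref{concl} are at most $C\delta$. Since $\delta$ is arbitrary, both vanish.

Finally, $e^{-tL/\ep}V(t)$ tends weakly to zero in $L^2((0,T)\times\Omega)$ by the Riemann--Lebesgue lemma, which gives $\av\vm\to\tvr\vU$. The assertions about $T^*$ are contained in Lemma \ref{LAV}. This proves Theorem \ref{T1}.

\section{Absence of resonances}\label{G}

We prove Theorem \ref{T2}. Throughout this section $(\iota_1,\iota_2,\iota_3)=(1,1,-1)$.

\subsection{Generic potentials}

The eigenvalues depend continuously on $h$. By Baire's theorem, it is enough to show that no single relation $\lambda_i+\lambda_j=\lambda_k$ holds on a non--empty open set. Suppose that one does, and relabel it as $\sum\iota_i\lambda_i=0$. Choose $h$ in the open set so that the sum of the three multiplicities is minimal. Multiplicities are upper semicontinuous, so they are constant near $h$, and these eigenvalues do not split.

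Write $\tvr=\rho(h)$, so that $w=\rho'(h)$. Let $\mu=\lambda^2$ be one of the three eigenvalues, and let $\phi$ be an eigenfunction with $\IO w\phi^2=1$. The operator in \eqref{eig} is $-c_v^{-1}h\Delta-\nabla h\cdot\nabla$, which is linear in $h$. Along $h+\theta\psi$, analytic perturbation theory \cite[Chapter VII]{Kato} provides an eigenvalue $\mu+\theta\mu^{(1)}+\theta^2\mu^{(2)}+\dots$ and an eigenfunction $\phi+\theta\phi^{(1)}+\dots$. We may take $\phi^{(1)}$ orthogonal to the unperturbed eigenspace. Expanding the weak form of \eqref{eig} gives, for all $\varphi\in W^{1,2}$,
\begin{gather}
\IO(\rho\nabla\phi^{(1)}+\rho'\psi\nabla\phi)\cdot\nabla\varphi=\IO\big(\mu\rho'\phi^{(1)}+\mu\rho''\psi\phi+\mu^{(1)}\rho'\phi\big)\varphi,\label{first}\\
\mu^{(2)}=\IO\Big[\frac{\psi^2}2\big(\rho''|\nabla\phi|^2-\mu\rho'''\phi^2\big)+\psi\big(\rho'\nabla\phi^{(1)}\cdot\nabla\phi-\mu\rho''\phi^{(1)}\phi-\mu^{(1)}\rho''\phi^2\big)\Big].\notag
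\end{gather}

Take $\psi=\chi(x)\cos(n\,\ve\cdot x)$, where $|\ve|=1$ and $\chi\in C_c^\infty(\Omega)$ is supported in a small ball, and let $n\to\infty$. The choice $\varphi=\phi$ in \eqref{first} shows that $\mu^{(1)}\to0$. Put
\[
\phi^\sharp=-\frac{\rho'}{n\rho}\,\chi\,(\ve\cdot\nabla\phi)\sin(n\,\ve\cdot x).
\]
Up to $O(1/n)$, the field $\rho\nabla\phi^\sharp+\rho'\psi\nabla\phi$ equals $\cos(n\,\ve\cdot x)$ times a fixed compactly supported field orthogonal to $\ve$. The divergence of this product tends weakly to zero in $L^2$. So $\phi^\sharp$ satisfies \eqref{first} up to an error that tends to zero in $(W^{1,2})^*$. Since $\phi^\sharp\to0$ in $L^2$, the Fredholm alternative gives $\phi^{(1)}-\phi^\sharp\to0$ in $W^{1,2}$. Therefore
\[
\mu^{(2)}\to\frac12\IO\chi^2\Big[\frac12\big(\rho''|\nabla\phi|^2-\mu\rho'''\phi^2\big)-\frac{\rho'^2}\rho(\ve\cdot\nabla\phi)^2\Big].
\]

The resonance persists for small $\theta$, so $\sum\iota_i\mu_i^{(2)}/\lambda_i\to0$. As $\chi$ is arbitrary, the function
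\[
\Gamma(x)=\sum\iota_i\lambda_i^{-1}(\ve\cdot\nabla\phi_i)^2
\]
does not depend on the unit vector $\ve$. Choosing $\ve\perp\nabla\phi_3(x)$ shows that $\Gamma\ge0$. Summing over a basis gives $N\IO\tvr\,\Gamma=\sum\iota_i\lambda_i=0$. Hence $\Gamma=0$, that is,
\[
\sum\iota_i\lambda_i^{-1}\nabla\phi_i\otimes\nabla\phi_i=0 .
\]
Each eigenfunction satisfies $2\Div(\tvr\nabla\phi\otimes\nabla\phi)=\tvr\nabla|\nabla\phi|^2-\lambda^2w\nabla\phi^2$. It follows that $\sum\iota_i\lambda_i\phi_i^2$ is constant. Its integral against $w$ is zero, so
\[
\lambda_3\phi_3^2=\lambda_1\phi_1^2+\lambda_2\phi_2^2 .
\]
Thus $\sqrt{\lambda_3}|\phi_3|$ is the length of the vector $(\sqrt{\lambda_1}\phi_1,\sqrt{\lambda_2}\phi_2)$. This implies $\lambda_3|\nabla\phi_3|^2\le\lambda_1|\nabla\phi_1|^2+\lambda_2|\nabla\phi_2|^2$ a.e. Integration against $\tvr$ gives $\lambda_3^3\le\lambda_1^3+\lambda_2^3$, which contradicts $\lambda_3=\lambda_1+\lambda_2$. This proves (a).

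\subsection{The slab under constant gravity}

Write $h=(1+\eta z)/\eta$ with $z=\frac12-x_N$. The total mass is a strictly monotone function of $\eta\in(0,2)$. On the horizontal mode $e^{i\pi k\cdot x_h}$, $k\in\mathbb Z^{N-1}$, the numbers $c_v\eta\lambda^2$ are the Neumann eigenvalues of
\[
A_\eta=(1+\eta z)(\pi^2|k|^2-\partial_z^2)-c_v\eta\,\partial_z\quad\text{on }(-\tfrac12,\tfrac12).
\]
These eigenvalues $\mu_{k,n}(\eta)$, $n\ge0$, are simple, hence real analytic on $(-2,2)$. They are positive when $\ell:=|k|^2+n^2\ne0$. It suffices to show that no relation $\sum\iota_i\sqrt{\mu_{k_i,n_i}(\eta)}=0$ with $\ell_i\neq0$ holds identically in $\eta$.

Let $a_{mn}$ be the matrix of $\partial_\eta A_\eta$ in the orthonormal cosine basis. It vanishes when $m+n$ is even. Hence, with $D=m^2-n^2$,
\[
\mu_{k,n}=\pi^2\ell+\eta^2\mu^{(2)}+O(\eta^3),\qquad\mu^{(2)}=-\sum_{m+n\text{ odd}}\frac{a_{nm}a_{mn}}{\pi^2D}.
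\]
For $m,n\ge1$ with $m+n$ odd, the matrix elements of $z$ and $\partial_z$ are $-4(m^2+n^2)/(\pi^2D^2)$ and $4n^2/D$. They are divided by $\sqrt2$ if one index is zero. For $n=0$ this gives
\begin{equation}\label{mu0}
\mu^{(2)}=-\frac8{\pi^2}\sum_{m\text{ odd}}\Big(\frac{\ell^2}{m^6}+\frac{(1-c_v)\ell}{m^4}\Big)=-\frac{\pi^4\ell^2}{120}+\frac{(c_v-1)\pi^2\ell}{12}.
\end{equation}
For $n\ge1$ it gives
\[
\mu^{(2)}=-\frac{16}{\pi^2}{\sum}'\frac1D\Big(\frac{\ell+c_vn^2}D+\frac{2\ell n^2}{D^2}\Big)\Big(1-c_v+\frac{\ell+(2-c_v)n^2}D+\frac{2\ell n^2}{D^2}\Big),
\]
where $\sum'$ runs over $m\ge0$ with $m+n$ odd, and the term $m=0$ is halved.

We expand the identity $\sum'(m^2-x^2)^{-1}=\frac\pi{4x}\tan\frac{\pi(x-n)}2$ in powers of $x^2-n^2$. For $S_j=\sum'D^{-j}$ we find
\[
S_2=\frac{\pi^2}{16n^2},\quad S_3=-\frac{3\pi^2}{64n^4},\quad S_4=\frac{5\pi^2}{128n^6}+\frac{\pi^4}{768n^4},\quad S_5=-\frac{35\pi^2}{1024n^8}-\frac{5\pi^4}{3072n^6}.
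\]
Consequently, with $\xi=\ell/n^2$,
\begin{equation}\label{mu1}
\mu^{(2)}=\frac{\pi^2\ell(\xi-4)}{48}+\Psi(\xi),\qquad\Psi(\xi)=\frac7{16}\xi^2-\frac{1+c_v}2\xi+\frac{c_v^2+2c_v}4 .
\end{equation}
The function $\Psi$ is convex, and its minimum $(3(1+c_v)^2-7)/28$ is positive.

An identical resonance would imply
\[
\sqrt{\ell_3}=\sqrt{\ell_1}+\sqrt{\ell_2},\qquad\sum\iota_i\mu^{(2)}_i/\sqrt{\ell_i}=0 .
\]
By \eqref{mu0} and \eqref{mu1}, the last sum is a polynomial in $\pi$ with algebraic coefficients. Since $\pi$ is transcendental, each coefficient vanishes.
\begin{itemize}
\item The coefficient of $\pi^4$ gives $\sum_{n_i=0}\iota_i\ell_i^{3/2}=0$. Since $\ell_3^{3/2}>\ell_1^{3/2}+\ell_2^{3/2}$, this sum must be empty. So all $n_i\ge1$.
\item The coefficient of $\pi^2$ gives $\sum\iota_i\sqrt{\ell_i}\,\xi_i=0$. So $\xi_3$ lies between $\xi_1$ and $\xi_2$, and $\Psi(\xi_3)\le\max\{\Psi(\xi_1),\Psi(\xi_2)\}$.
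\item The constant term is $\sum\iota_i\Psi(\xi_i)/\sqrt{\ell_i}$. It is positive, because $\Psi>0$ and $\ell_3>\ell_1,\ell_2$.
\end{itemize}
This contradiction proves (b).

\section{Optimality of the hypotheses}\label{O}

\subsection{Proof of Theorem \ref{T3}}

Under \eqref{res}, sound waves depending only on $\zeta$ steepen into shocks. We use the energy lost in these shocks to drive a solenoidal flow.

\subsubsection*{Step 1: Reduction to a scalar equation}

Let $y\in[0,y_*]$ be the travel time, ${\rm d}y={\rm d}\zeta/c$, and let $\ve=\nabla\zeta$. Consider states $W=[q(y),a(y)\ve/c]$. Extend $q$ and $k=c^{-2}$ evenly, and $a$ oddly, to $2y_*$--periodic functions. We identify $W$ with $f=q+a$.

By \eqref{res}, $\|W\|$ is a fixed multiple of $\|f\|_{L^2}$, and $L=\partial_y$. The space $\HH_a$ corresponds to functions of zero mean. With $\check f(y)=f(-y)$, we have $Q(W)=\partial_yG(f)$, where
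\[
G(f)=k\Big(\frac{\gamma+1}8f^2+\frac{\gamma-3}8(2f\check f+\check f^2)\Big).
\]
Let $\bar k$ be the mean of $k$. For $W_0=0$, equation \eqref{AV} becomes $\partial_tf+\partial_y\overline G(f)=0$, where
\begin{gather*}
\overline G(f)=\frac\alpha2f^2+2f\,\mathcal Kf+\mathcal K(f^2),\qquad\alpha=\frac{\gamma+1}4\bar k,\\
\mathcal Kf(y)=\frac{\gamma-3}{16y_*}\int_{-y_*}^{y_*}(k(\eta)-\bar k)f(y-2\eta)\,{\rm d}\eta .
\end{gather*}
Since $k''$ is a finite measure, $\mathcal K$ is bounded from $L^\infty$ to $W^{2,\infty}$. In the cases (b) and (c), $\mathcal K=0$.

\subsubsection*{Step 2: Loss of acoustic energy}

Let $l=2y_*/n$, where $n$ is a large integer. For (a) and (b), take $f_0=\sin(2\pi y/l)$, which is a sum of two eigenvectors of $L$. For (c), take $f_0={\rm sgn}(\sin(2\pi y/l))\,|\sin(2\pi y/l)|^\theta$. For small $\nu>0$, solve
\begin{equation}\label{visc}
\partial_tf+\partial_y\overline G(f)=\nu\,\partial_y^2f
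\end{equation}
with datum $f_0$, mollified on the scale $\nu^{1/4}$ in case (c). The solution is $l$--periodic and has zero mean. By \eqref{leib}, the energy $E(t)=\frac12\|f(t)\|^2$, measured in $\HH$, does not increase.

We follow Oleinik's argument. Let $S(t)=\max_y\partial_yf$, so that $|f|\le lS$. Differentiating \eqref{visc} in $y$ and evaluating at a maximum point, we get
\[
S'\le-\alpha S^2+C(S\|f\|_\infty+\|f\|_\infty^2)\le-\big(\alpha-C(l+l^2)\big)S^2\le-\frac\alpha2S^2,
\]
once $n$ is fixed large enough. So $f$ is global and smooth, $S(t)\le S(0)$, and $|f|\le2l/(\alpha t)$. Using also the maximum principle in case (c), we have in all cases
\begin{equation}\label{ole}
|f|\le C,\qquad\partial_yf\le C\nu^{-1/4},\qquad\|\partial_yf\|_{L^1}\le C\nu^{-1/4}.
\end{equation}

We claim that, for $t_1$ as in the theorem, there is $E_1>0$ such that
\begin{equation}\label{gap}
E(0)-E(t)\ge E_1\quad\text{for all }t\ge t_1\text{ and all small }\nu .
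\end{equation}
In case (a), this follows for large $t_1$ from $|f|\le2l/(\alpha t)$.

If $\mathcal K=0$, then as $\nu\to0$ the function $f(t)$ converges in $L^2$ to the entropy solution of Burgers' equation \cite[Chapter VI]{Daf}. The datum is odd about $l/2$, and it is positive and concave on $(0,l/2)$. The characteristic starting from $l/2-\xi$ reaches $l/2$ at the time $\xi/(\alpha f_0(l/2-\xi))$. This time increases with $\xi$ from $t_b$ to $\infty$, where $t_b=l/(2\pi\alpha)$ in case (b) and $t_b=0$ in case (c). So for $t>t_b$ there is a standing shock at $l/2$, and the $L^2$ norm decreases strictly.

In case (b), the solution is smooth before $t_b$ and its gradient blows up at $t_b$. By uniqueness in Lemma \ref{LAV}, $T^*=t_b$. This proves \eqref{gap}.

\subsubsection*{Step 3: An approximate flow}

Fix $T>t_1$. Put $A(t,\tau,y)=f(t,y-\tau)-f(t,-y-\tau)$ and
\[
R(t,\tau,y)=\partial_tf(t,y-\tau)+\partial_yG\big(f(t,\cdot-\tau)\big)(y)-\nu\,\partial_y^2A .
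\]
The function $R$ is $2y_*$--periodic in $\tau$ and $y$, and it has zero mean in $y$. By \eqref{visc}, it also has zero mean along each line $y-\tau=\text{const}$. Hence
\[
f_1(t,\tau,y)=-\int_0^yR(t,\tau-y+\eta,\eta)\,{\rm d}\eta
\]
is periodic in $\tau$ and $y$ and solves $(\partial_\tau+\partial_y)f_1=-R$. It is continuous, and it is smooth for $y\in[0,y_*]$ and for $y\in[-y_*,0]$. Its mean in $y$ does not depend on $\tau$, and we subtract this mean.

Let $W=[q,\vv]$ correspond to $f(t,y-t/\ep)+\ep f_1(t,t/\ep,y)$. Then $W$ is smooth on $[0,T]\times\overline\Omega$, $\vv$ vanishes on $\partial\Omega$, and $\IO wq=0$. Since $A$ is odd in $y$,
\[
\partial_tW+\frac1\ep LW+Q(W)=[0,\nu\nabla\partial_yA]+\ep Z(t,t/\ep,\zeta,\ep),
\]
where $Z=[Z_1,Z_2\ve]$ is smooth, and periodic in the fast time.

Put $r=\tvr+\ep wq$. Then $\partial_tr+\Div(r\vv)=\ep^2wZ_1$ has zero integral. So $wZ_1=\Div(j\ve)$ for a smooth function $j(t,t/\ep,\zeta,\ep)$ that vanishes on $\partial\Omega$. The momentum $\vm_1=r\vv-\ep^2j\ve$ satisfies $\partial_tr+\Div\vm_1=0$ exactly. By \eqref{expand},
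\[
\partial_t\vm_1+\Div\frac{\vm_1\otimes\vm_1}r+\frac{\nabla P(r)-r\nabla F}{\ep^2}=\nu\tvr\nabla\partial_yA+O(C_\nu\ep).
\]
The right--hand side is a function of $(t,\zeta)$ times $\ve$. It therefore equals $-\nabla p_1$, with
\[
p_1=-\nu\tvr\,\partial_yA+\nu\int^\zeta\tvr'\,\partial_yA\,{\rm d}\zeta+O(C_\nu\ep).
\]
Now let $\nu=\nu(\ep)\to0$ so slowly that all the errors $O(C_\nu\ep)$ are $O(\nu)$. By \eqref{ole}, $q$ and $\vm_1$ are bounded uniformly in $\ep$, and
\begin{equation}\label{p1b}
p_1\ge-C\nu^{3/4},\qquad\|p_1\|_{L^1(\Omega)}\le C\nu^{3/4},\qquad\IO\Big(\frac{|\vm_1|^2}{2r}+\frac{H(r|\tvr)}{\ep^2}\Big)=E(t)+O(\nu).
\end{equation}

\subsubsection*{Step 4: The measure--valued solution}

Take a solenoidal field $0\ne\boldsymbol\psi\in C_c^\infty(\Omega;\mathbb R^N)$, and put $\mathbb S=\nabla\boldsymbol\psi+\nabla\boldsymbol\psi^T$. Then $\Div\mathbb S=\Delta\boldsymbol\psi$ is solenoidal and non--zero. For $0\ne\kappa\in C_c^\infty(t_1,T)$, let
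\[
\vm_2=\vm_1+\kappa(t)\Delta\boldsymbol\psi,\qquad\mathfrak R=(p_1+p_2(t))\,\mathbb I-\kappa'\mathbb S+\frac{\vm_1\otimes\vm_1-\vm_2\otimes\vm_2}r .
\]
For any function $p_2(t)$,
\begin{equation}\label{sub}
\partial_tr+\Div\vm_2=0,\qquad\partial_t\vm_2+\Div\Big(\frac{\vm_2\otimes\vm_2}r+\mathfrak R\Big)+\frac{\nabla P(r)-r\nabla F}{\ep^2}=0 .
\end{equation}
On $\partial\Omega$ we have $\vm_2=0$, and $\mathfrak R$ is a multiple of $\mathbb I$. We determine $p_2$ by
\begin{equation}\label{encons}
\IO\Big(\frac{|\vm_2|^2}{2r}+\frac12{\rm tr}\,\mathfrak R+\frac{H(r|\tvr)}{\ep^2}\Big)=E(0)+\sqrt\nu\quad\text{for all }t .
\end{equation}
Then \eqref{p1b} gives
\[
\mathfrak R\ge\Big[\frac2{N|\Omega|}\big(E(0)-E(t)+\sqrt\nu\big)-C\big(\nu^{3/4}+|\kappa|+|\kappa'|\big)\Big]\mathbb I .
\]
By \eqref{gap}, we can fix $\kappa$, small in $C^1$ and independent of $\ep$, so that $\mathfrak R\ge0$ for all small $\ep$.

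With the standard basis $\ve_1,\dots,\ve_N$, define for $0\le t\le T$
\[
\mathcal V^\ep_{t,x}=\frac1{2N}\sum_{i=1}^N\sum_\pm\delta_{[\,r,\ \vm_2\pm\sqrt{Nr}\,\mathfrak R^{1/2}\ve_i,\ P(r)\,]} .
\]
Then $\av\vm=\vm_2$, $\av{\vr\vu\otimes\vu}=\vm_2\otimes\vm_2/r+\mathfrak R$, and $s=\bar s$. By \eqref{sub} and \eqref{encons}, this is a DMV solution with $\mu_c=0$ and $\DD=0$. Since $\IO{\rm tr}\,\mathfrak R(0)=O(\sqrt\nu)$, its data satisfy \eqref{H1} and \eqref{H2} with $V_0=f_0$.

Any weak limit of $\vm_1$ is a function of $(t,\zeta)$ times $\ve$, is solenoidal, and has zero normal trace. It is therefore zero. Hence $\av\vm\rightharpoonup\kappa\Delta\boldsymbol\psi\ne0$, and Theorem \ref{T3} is proved.

\subsection{Proof of Theorem \ref{T4}}

Choose a smooth $\Sigma_0$ with $|\Sigma_0|\le1$ and $\nabla\Sigma_0\times\nabla F\not\equiv0$. Decompose
\[
-\Sigma_0\nabla\tvt=\vU_1+\nabla\Pi_1,\qquad\Div(\tvr\vU_1)=0,\qquad\vU_1\cdot\vn|_{\partial\Omega}=0 .
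\]
The left--hand side is not a gradient, so $\vU_1\ne0$. Let $\hat\ep^2=\min\{\delta_\ep,\ep^{3/2}\}$, so that $\hat\ep\to0$ and $\hat\ep/\ep\to\infty$. Take the data $\vr=\tvr$, $\vm=0$, $s=\bar s+\hat\ep^2\Sigma_0$.

The change of variables $\hat t=t\hat\ep/\ep$, $\hat\vu=\vu\,\ep/\hat\ep$ turns a DMV solution with parameter $\ep$ into one with parameter $\hat\ep$ and the same $C_0$. We apply Proposition \ref{stab} to it on $[0,\theta]$, $\theta\le1$, with
\[
r=\tvr+\hat\ep^2w\Pi_1,\qquad\vv=\hat t\,\vU_1,\qquad z=\Sigma_0 .
\]
Here $|g|\lesssim\theta+\hat\ep$, so $\IO\av{\vr|\hat\vu-\hat t\,\vU_1|^2}\lesssim\theta^3+\hat\ep$. Also $\av\vr\to\tvr$ in $L^1(\Omega)$, uniformly in time.

Fix $\theta$ small. For small $\ep$ and a.a.\ $\hat t\in(\theta/2,\theta)$ we get $\IO\av{\vr|\hat\vu|^2}\gtrsim\theta^2$. In the original variables, $\IO\av{\vr|\vu|^2}\gtrsim(\theta\hat\ep/\ep)^2\to\infty$ at times $t\le\theta\ep/\hat\ep\to0$. This proves Theorem \ref{T4}.

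\section{Applications to the shallow water equations}\label{A}

For $N=2$, $c_v=1$, $P(\vr)=\vr^2/2$ and constant entropy, (\ref{i1}--\ref{i2}) is the shallow water system
\[
\partial_t\vr+\Div(\vr\vu)=0,\qquad\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1{\ep^2}\vr\nabla(\vr-h)=0 .
\]
Here $\vr$ is the height of the water, and $h=\tvr$ is its depth at rest. The target system is the lake equation, that is, \eqref{AE} with $\Sigma=0$. By Oliver \cite{Oli}, it has a global classical solution in a smooth bounded planar domain whenever $\vU_0$ is smooth.

Theorems \ref{T1} and \ref{T2}(a) therefore give the following. In any smooth bounded basin with a generic depth, DMV solutions with smooth compatible ill--prepared data of any size converge to the lake flow on \emph{every} finite time interval, in the sense of \eqref{concl}. The word ``generic'' cannot be dropped. The annulus $\{1<|x|<2\}$ with depth $h=|x|^{-2}$ satisfies \eqref{res}, so Theorem \ref{T3}(a) applies to it.

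\end{document}
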